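\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\oo}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\oc}[2]{\mathopen{]}#1,#2\mathclose{]}}
\newcommand{\co}[2]{\mathopen{[}#1,#2\mathclose{[}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\sfill}{\mathrm{sfill}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Two models for affine crystals in types $B$ and $D$]{A Short Proof of the Bijection Between Two Models for Affine Crystals in Types $B$ and $D$}
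\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kirillov-Reshetikhin crystal, quantum alcove model, quantum Bruhat graph, reflection order.}
\subjclass[2020]{Primary 05E10; Secondary 20G42.}

\begin{abstract}
Tensor products of single-column Kirillov-Reshetikhin crystals can be realized by Kashiwara-Nakashima columns, and also by paths in the quantum Bruhat graph. In the orthogonal types, Briggs, Lenart and Schultze gave algorithms that recover the path from the columns. We give a short proof that these algorithms invert the filling map, treating types $B$ and $D$ together. Shellability of the quantum Bruhat graph provides the path in advance. The exceptional rules in both algorithms are then derived from a single lemma about the step at which an entry moves into a symmetric arc of the alphabet.
\end{abstract}

\maketitle

\section{Introduction}

Kirillov-Reshetikhin (KR) crystals are finite crystals attached to affine Lie algebras. In the classical types, those of column shape are described by the columns of Kashiwara and Nakashima \cite{KN}. Their tensor products also have a type-independent description, the quantum alcove model of Lenart and Lubovsky \cite{LL,LNSSS2}, whose objects are paths in the quantum Bruhat graph. Statistics such as the energy are easy to read from a path, so one wants to pass explicitly between the two descriptions.

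A path determines a sequence of columns through the filling map, which forgets most of the path. Lenart \cite{Len} inverted this map in types $A$ and $C$ by two greedy algorithms: one reorders the columns, and the other selects the edges. Briggs, Lenart and Schultze \cite{BLS}, building on \cite{Br,LS}, found that in types $B$ and $D$ both algorithms must be modified to avoid \emph{blocked off} pairs of columns. Their main result \cite[Theorem~4.5]{BLS} is that the modified algorithms invert the filling map in type $B$. The proof derives necessary conditions on a path, verifies that the algorithm constructs one, and then follows the two halves of a split column through a sequence of rematchings. The type $D$ analogue \cite[Theorem~7.2]{BLS} is stated there without proof.

We prove both theorems by one argument, in which three things are done differently. First, the path exists and is unique by the shellability theorem of Brenti, Fomin and Postnikov \cite{BFP}, so we never check that an algorithm produces edges. Second, changing the reflection order lets us discard the bottom rows of a column, so we only compare a row with the last one. Third, a root skipped by the path algorithm, a step past the target, and a letter skipped by the reorder algorithm all turn out to have the same cause, described in Lemma~\ref{entry}. No rematching of split columns is needed. The shellability theorem is the only nonelementary input, and we use no lemma of \cite{BLS} or \cite{Br}. Like the theorems just quoted, ours concerns the bijection, and we do not discuss crystal operators.

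Several ingredients have earlier sources. The use of increasing paths to find the nearest element of a coset, as in Lemma~\ref{coset}(1), is due to Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS1,LNSSS2}. The exchange argument in Lemma~\ref{subspace} comes from \cite{BFP}. Following entries around a circle is the method of \cite{Len}, and a parity count along the path already appears in \cite{BLS}. Extended split columns were classified in type $B$ by Briggs \cite{Br}, and in both types by Ishii \cite{Ish}, who identified them with quantum Lakshmibai-Seshadri paths. Section~\ref{right} gives a short proof of the form of that classification which we need.

\section{Background}

\subsection{Root systems}
We work in type $B_n$ ($n\ge2$) or $D_n$ ($n\ge3$), and put $[n]=\{1,\dots,n\}$. The \emph{letters} are
\[1<2<\dots<n<0<\ov n<\dots<\ov2<\ov1,\]
with $0$ omitted in type $D$. Those in $[n]$ are \emph{positive} and the barred ones are \emph{negative}. We set $\ov{\ov a}=a$, $\ov0=0$, $\eps_{\ov a}=-\eps_a$ and $\eps_0=0$. The Weyl group $W$ permutes the letters and commutes with the bar. We say that $w$ holds the letter $w(p)$ in \emph{position} $p$, so positions range over the same ordered set.

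For $i\in[n]$ and $m>i$ with $m\ne\ov\imath$, let $(i,m)$ be the positive root $\eps_i-\eps_m$, and let $s_{i,m}$ be its reflection. Thus $(i,\ov\jmath)=(j,\ov\imath)=\eps_i+\eps_j$. The short root $(i,0)=\eps_i$ of type $B$ is written $(i,\ov\imath)$ in \cite{BLS}. If $m\ne0$, right multiplication by $s_{i,m}$ exchanges the letters in positions $i,m$, and also those in positions $\ov\imath,\ov m$. If $m=0$, it exchanges the letters in positions $i,\ov\imath$.

Arrange the letters clockwise on a circle in the above order. We write $[a,b]$ for the clockwise arc from $a$ to $b$, with $[a,a]=\{a\}$. A reversed bracket, as in $\oc ab$, removes the endpoint. The bar acts on the circle as a mirror reflection.

\subsection{The quantum Bruhat graph}
This graph has vertex set $W$. For a positive root $\alpha$, it has an edge $w\to ws_\alpha$ labeled $\alpha$ when $\ell(ws_\alpha)-\ell(w)$ equals $1$ or $1-2\langle\rho,\alpha^\vee\rangle$, where $\rho$ is half the sum of the positive roots. In particular a simple root labels an edge out of every vertex. All paths below are directed paths in this graph. The next criterion is a uniform version of those in \cite{Len,Br}.

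\begin{lemma}\label{edge}
Let $(i,m)\ne(n,0)$, $w'=ws_{i,m}$, $a=w(i)$ and $a'=w'(i)$. Then $w\to w'$ is an edge if and only if
\begin{enumerate}
\item no position $p\notin\{\ov\imath,\ov m\}$ with $i<p<m$ has $w(p)\in\oo a{a'}$, and
\item $a$ is positive in case $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=(i,m)$, and let $N$ be the set of positive roots that $s_\alpha$ makes negative. Then
\[\ell(w')-\ell(w)=\sum_{\gamma\in N}\mathrm{sign}(w\gamma),\qquad 2\langle\rho,\alpha^\vee\rangle=\sum_{\gamma\in N}\langle\gamma,\alpha^\vee\rangle.\]
If $m\ne0$, then $N$ consists of $\alpha$ and the pairs $\{\eps_i-\eps_p,\eps_p-\eps_m\}$ with $p$ ranging as in (1), and $2\langle\rho,\alpha^\vee\rangle-1=|N|$. So we have an edge exactly when the first sum is $1$ or $-|N|$. If $a<a'$, then $\alpha$ contributes $1$, and a pair contributes $2$ or $0$ according as $w(p)\in\oo a{a'}$ or not. If $a>a'$, these contributions are $-1$, and $0$ or $-2$. The claim follows.

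If $m=0$, then $N$ consists of $\alpha$ and the pairs $\{\eps_i\pm\eps_p\}$ with $i<p\le n$. Now $2\langle\rho,\alpha^\vee\rangle-1>|N|$, so the first sum must be $1$. It is negative if $a$ is negative. If $a$ is positive, a pair contributes $2$ when $|w(p)|>a$, and $0$ otherwise.
\end{proof}

A \emph{reflection order} on the positive roots is the order in which a minimal gallery from the dominant to the antidominant chamber crosses their hyperplanes. We use the following general theorem, valid for every Weyl group; see also \cite[Section~7]{LNSSS1}.

\begin{theorem}[{\cite[Theorem~6.4]{BFP}}]\label{shell}
Fix a reflection order, and let $u,v\in W$. Exactly one path from $u$ to $v$ has strictly increasing labels. It is a shortest path from $u$ to $v$, and its label sequence is lexicographically smallest among the shortest paths.
\end{theorem}

\begin{lemma}\label{subspace}
If some path from $u$ to $v$ has all its labels in a linear subspace $U$, then so does the increasing path.
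\end{lemma}

\begin{proof}
Among the shortest paths with labels in $U$, take the lexicographically smallest. Suppose that it has consecutive edges $x\to y\to z$ with labels $\beta\ge\gamma$. By minimality $x\ne z$, so $\beta>\gamma$. Every edge changes the parity of the length, so the distance from $x$ to $z$ is $2$. By Theorem~\ref{shell}, there is a path from $x$ to $z$ with lexicographically smaller labels $\beta',\gamma'$. Both $\{\beta,\gamma\}$ and $\{\beta',\gamma'\}$ span the image of $x^{-1}z-1$, so $\beta',\gamma'\in U$. This contradicts our choice. Hence the chosen path is increasing.
\end{proof}

\subsection{Kirillov-Reshetikhin crystals}\label{KR}
We define Kashiwara-Nakashima (KN) columns by the splitting condition, which is equivalent to the original definition \cite{Lec,She}. In type $B$, let $K$ be an increasing sequence of letters in which only $0$ may repeat. Let $z$ be its number of zeros, and let $I$ be the set of $x\in[n]$ with $x,\ov x\in K$. Call $x\in[n]$ \emph{absent} if $x,\ov x\notin K$. List $z$ copies of $n+1$, followed by the elements of $I$, as $z_1\ge z_2\ge\cdots$. Let $t_r$ be the largest absent letter below $z_r$ and, if $r>1$, below $t_{r-1}$. Then $K$ is a \emph{KN column} if all the $t_r$ exist. In that case put $T=\{t_1,t_2,\dots\}$, and let $K_0=\{a\in K:\ov a\notin K\}$. The map ``split'' sends $K$ to
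\[lK=K_0\cup T\cup\ov I,\qquad rK=K_0\cup I\cup\ov T.\]
In type $D$ the letters $n,\ov n$ may alternate in a KN column, and splitting begins by replacing each factor $\ov n\,n$ with $0\,0$ \cite{Lec}. This identifies the KN columns of type $D$ with those of type $B$ for which $z$ is even.

For $k<n$, the set $B^{k,1}$ consists of the KN columns of heights $k,k-2,k-4,\dots$, including the empty column when $k$ is even. (In type $D$ with $k=n-1$ this is not a single KR crystal, but the proof covers it too.) If $K\in B^{k,1}$ has height $r$, let $E$ consist of the $k-r$ smallest absent letters outside $T$. The map ``extend'' \cite{Br} turns $(lK,rK)$ into the \emph{extended split form} $(lK\cup\ov E,\ rK\cup E)$.

The word \emph{column}, without the prefix KN, will mean a sequence of nonzero letters with distinct absolute values, such as $w[1,k]=(w(1),\dots,w(k))$. Sorted columns are identified with sets.

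\subsection{The quantum alcove model}
For $i\le k$, let $\Gamma^{ki}$ be the sequence
\[(i,k+1),\dots,(i,n),\quad(i,0),\quad(i,\ov n),\dots,(i,\ov{k+1}),\quad(i,\ov{i-1}),\dots,(i,\ov1),\]
with $(i,0)$ omitted in type $D$. Note that the second coordinate increases. Put $\Gamma^l(k)=\Gamma^{kk}\cdots\Gamma^{k1}$. Let $\Gamma^r(k)$ be the subsequence of $\Gamma^l(k)$ formed by the roots in the span of $\eps_1,\dots,\eps_k$.

Let $\lambda$ be a partition with column heights $n>\lambda'_1\ge\lambda'_2\ge\cdots$. The bound on the heights is that of \cite[Algorithm~4.1]{BLS}; for spin columns see Remark~\ref{spin}. Put $B^{\lambda'}=\bigotimes_tB^{\lambda'_t,1}$ and
\[\Gamma=\Gamma_1\Gamma_2\cdots\Gamma_{2\lambda_1},\qquad\Gamma_{2t-1}=\Gamma^l(\lambda'_t),\quad\Gamma_{2t}=\Gamma^r(\lambda'_t).\]
The quantum alcove model $\mathcal A(\lambda)$ is the set of subsequences of $\Gamma$, recorded by their positions, that label a path starting at the identity.

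\section{The bijection in types $B_n$ and $D_n$}

\subsection{The filling map}
Given an element of $\mathcal A(\lambda)$, let $\pi_s$ be the vertex reached after its labels in $\Gamma_1\cdots\Gamma_s$. The map $\sfill$ records the sorted columns
\[b_s=\sort(\pi_s[1,k_s]),\qquad s=1,\dots,2\lambda_1,\qquad\text{where }k_{2t-1}=k_{2t}=\lambda'_t.\]
An element of $B^{\lambda'}$ also gives a sequence of sorted columns of these heights, namely the extended split forms of its factors.

\subsection{The inverse map}
For a nonzero letter $c$, put
\[Z(c)=[\ov c,c].\]
The bar maps this arc to itself and reverses its order. The same is true of the complementary arc. We say that some nonzero letters \emph{fill} $Z(c)$ if they and their bars include every letter of $Z(c)$. This can happen only if $0\notin Z(c)$.

\begin{definition}\label{blocked}
Columns $A$ and $C$ are \emph{blocked off at $i$} if the following hold for $c=C(i)$.
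\begin{enumerate}
\item $A(i)\in Z(c)$ and $A(i)\ne c$.
\item The letters $A(1),\dots,A(i)$ fill $Z(c)$, and so do $C(1),\dots,C(i)$.
\item There is an odd number of $r\le i$ such that $C(r)$ has the sign of $c$ and $A(r)$ has the opposite sign.
\end{enumerate}
\end{definition}

For positive $c$ this is \cite[Definition~4.4]{BLS}. Negative $c$ is possible only in type $D$, where it gives the additional case in \cite[Definition~7.1]{BLS}. We apply the definition to $w\in W$ through its column $w[1,n]$.

\begin{algorithm}[``ord'']\label{ordalg}
The input is a sorted column $b$ of height $k$ and a column $A$ of height at least $k$. For $j=1,\dots,k-1$, go clockwise from $A(j)$, including $A(j)$ itself, and let $C(j)$ be the first unused letter of $b$ for which $A,C$ are not blocked off at $j$. Let $C(k)$ be the remaining letter. Return $\ord(A,b)=C$.
\end{algorithm}

\begin{algorithm}[``Path'']\label{pathalg}
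The input is $u\in W$, a column $C$ of height $k$, and one of the lists $\Gamma^l(k)$, $\Gamma^r(k)$. Start with $w=u$. For each root $(i,m)$ of the list in turn, put $w'=ws_{i,m}$. Select the root, and replace $w$ by $w'$, if one of the following holds:
\begin{enumerate}
\item[(a)] $(i,m)=(k,k+1)$, and $w,C$ are blocked off at $k$;
\item[(b)] $w'(i)\in\oc{w(i)}{C(i)}$, the pair $w',C$ is not blocked off at $i$, and $w(i)$ is positive in case $m=0$.
\end{enumerate}
\end{algorithm}

On a sequence $b_1,b_2,\dots$ of sorted columns, $\ord$ returns $C_1=b_1$ and $C_s=\ord(C_{s-1},b_s)$. Then $\Path$ is run on $(C_1,\Gamma_1),(C_2,\Gamma_2),\dots$, starting at the identity and carrying $w$ from each run to the next.

\begin{remark}
Two displays in \cite{BLS} need care. The list $\Gamma^r(k)$ printed in its Section~4.2 repeats the type $C$ list and omits the short roots. They must be present, since $\langle\eps_1+\dots+\eps_k,\eps_i^\vee\rangle=2$ for $i\le k$; without them, $\mathcal A(\lambda)$ would have $2n$ elements instead of $2n+1$ when $\lambda$ is one box. Also, Algorithm~\ref{pathalg} is \cite[Algorithm~4.3]{BLS} with the root $(k,k+1)$, the closed end of the arc and the sign test taken from the expanded procedure in \cite[Section~5.3]{BLS}. That procedure makes the blocked off test in (b) only for $m\le n$. The proof below shows that this makes no difference.
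\end{remark}

\begin{theorem}\label{main}
In types $B_n$ and $D_n$, the map $\sfill$ is a bijection from $\mathcal A(\lambda)$ to $B^{\lambda'}$, whose elements are written in extended split form. Its inverse is $\Path\circ\ord\circ\mathrm{extend}\circ\mathrm{split}$.
\end{theorem}

Call a path a \emph{$k$-path} if its labels form a subsequence of $\Gamma^l(k)$. The theorem rests on two propositions, proved in Sections~\ref{left} and~\ref{right}.

\begin{proposition}\label{propL}
Let $u\in W$, and let $b$ be a sorted column of height $k<n$. Exactly one $k$-path from $u$ ends at an element $v$ with $\sort(v[1,k])=b$. The column $C=v[1,k]$ equals $\ord(u[1,k],b)$, and the labels of the path are the roots that Algorithm~\ref{pathalg} selects from $\Gamma^l(k)$ on input $u,C$.
\end{proposition}

\begin{proposition}\label{propR}
The path in Proposition~\ref{propL} has all its labels in $\Gamma^r(k)$ if and only if $(\sort(u[1,k]),b)$ is the extended split form of an element of $B^{k,1}$. That element is unique.
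\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b_1,b_2,\dots$ be any sorted columns of heights $k_1,k_2,\dots$. By Proposition~\ref{propL}, there is exactly one way to go from the identity along a $k_1$-path, then a $k_2$-path, and so on, so that these are the sorted columns at the ends of the segments. By Proposition~\ref{propR}, the even segments use only the lists $\Gamma_{2t}$ if and only if the columns come from an element of $B^{\lambda'}$, which is then unique. So $\sfill$ is a bijection.

Proposition~\ref{propL} also says that the algorithms recover each segment. For an even segment, observe that deleting unselected roots from the list does not affect a run of Algorithm~\ref{pathalg}. For the first segment, observe that $\ord((1,\dots,k_1),b_1)=b_1$. Indeed, the $j$th letter of $b_1$ is at least $j$, and $(1,\dots,k_1)$ is never blocked off with another column, since it contains neither $n$ nor a negative letter.
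\end{proof}

\section{Proof of Proposition~\ref{propL}}\label{left}

\subsection{Existence and uniqueness of the path}
Let $W_k$ be the stabilizer of $\eps_1+\dots+\eps_k$, a standard parabolic subgroup, and let $\Phi_k$ be its root system. The cosets $vW_k$ correspond to the sorted columns $\sort(v[1,k])$, and $\Gamma^l(k)$ lists the positive roots outside $\Phi_k$.

There is a reflection order $<_k$ that begins with $\Gamma^l(k)$, continues with the roots in the span of $\eps_{k+1},\dots,\eps_n$, and ends with the roots $(i,j)$, $i<j\le k$. To see this, start at a point with $1>x_1>\dots>x_n>0$, and decrease $x_i$ to $-i$ for $i=k,\dots,1$ in turn. This crosses the hyperplanes of $\Gamma^l(k)$ in order. Then move the last $n-k$ coordinates to their antidominant chamber along a generic segment in $(-1,1)^{n-k}$. Finally do the same with the first $k$ coordinates, keeping them at most $-1$.

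\begin{lemma}\label{coset}
\begin{enumerate}
\item Exactly one $k$-path leads from $u$ into a given coset of $W_k$. Its endpoint $v$ is at minimal distance from $u$ within that coset.
\item For each $j<k$, there is a $j$-path from $u$ to an element $v'$ with $v'[1,j]=v[1,j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ lie in the coset. The $<_k$-increasing path from $u$ to $y$ is a $k$-path followed by labels in $\Phi_k$, which proves existence. Now take any $k$-path from $u$ to some $v\in yW_k$. Simple roots of $\Phi_k$ label a path from $v$ to $y$, so by Lemma~\ref{subspace} the increasing path from $v$ to $y$ has labels in $\Phi_k$. Appending it to our $k$-path gives the unique increasing path from $u$ to $y$, which is shortest. This proves uniqueness and minimality.

(2) Consider the $<_j$-increasing path from $u$ to $v$, which is shortest. The roots $(r,s)$ with $r<s\le j$ come last in this order and lie in $\Phi_k$. If any occurred, deleting them would give an element of $vW_k$ nearer to $u$. So the path is a $j$-path followed by edges that do not change the first $j$ entries.
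\end{proof}

\subsection{The steps of the path}
Fix a $k$-path from $u$ to $v$, and put $C=v[1,k]$. We refer to the positions $1,\dots,k$ as \emph{rows}, and to the edges as \emph{steps}. The steps with labels in $\Gamma^{ki}$ form \emph{block $i$}. The vertices of a block include its first and last ones, which coincide if the block is empty.

If a step changes the letter in a row from $a$ to $a'$, we picture the row moving clockwise along $[a,a']$. We say that it \emph{passes} the letters of $\co a{a'}$. A step $(i,m)$ moves row $i$. If $m=\ov\jmath$ with $j<i$, it also moves row $j$, along the mirror image of the arc of row $i$. No other row moves. In particular, row $l$ holds $C(l)$ from the end of block $l$ onward, and Lemma~\ref{edge} gives:
\begin{equation}\label{frozen}
\text{after block $l$, no row $r<l$ passes $C(l)$.}
\end{equation}
Indeed, a later step that moves row $r$ can be written $(r,m)$ with $r<l<m$ and $m\ne\ov l$.

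In the rest of this subsection, put $c=C(i)$ and $Z=Z(c)$. A vertex $w$ of block $i$ is \emph{regular} if row $i$ does not pass $c$ after $w$. In that case row $i$ goes on to traverse $[w(i),c]$ just once. So it enters $Z$ at most once, and never leaves it. A position $p>i$, $p\ne\ov\imath$, is \emph{closed} at $w$ if every later step $(i,m)$ of the block has $m>p$.

\begin{lemma}\label{parity}
Let $w$ be a vertex of the path such that $w(i)\in Z$ and $w(1),\dots,w(i)$ fill $Z$. Put $R=\{r\le i:w(r)\in Z\}$. Consider the condition
\begin{equation*}\tag{$*$}
\text{no row $r\le i$ passes $c$ after $w$.}
\end{equation*}
It holds if $w$ is a regular vertex of block $i$. Whenever it holds, the letters $C(r)$, $r\in R$, fill $Z$; moreover, the rows counted in Definition~\ref{blocked}(3) for $w,C$ lie in $R$ and are even in number. In particular $w,C$ are then not blocked off at $i$.
\end{lemma}

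\begin{proof}
If $w$ is a regular vertex of block $i$, then for the rest of the block row $i$ moves forward within $Z$, and the other rows move along mirror images of its arcs. With \eqref{frozen}, this gives $(*)$.

Assume $(*)$. The rows of $R$ can only move forward within $Z$, so they always fill $Z$. A step that moves one of them is not short, as a short step passes $0\notin Z$. Therefore it moves two rows of $R$ along mirror arcs. Any other row $r\le i$ can neither land in $Z$, which is filled, nor jump over $Z$, which contains $c$.

Going clockwise, the sign changes from that of $\ov c$ to that of $c$ only at the midpoint of $Z$. Rows of $R$ cross this point in pairs, each at most once, and the other rows $r\le i$ never cross it. The rows that cross it are exactly the rows being counted.
\end{proof}

The next lemma shows that row $i$ can get beyond a letter in a closed position in only one way.

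\begin{lemma}\label{closed}
Let $w$ be a regular vertex of block $i$, and let $p$ be closed at $w$, with $w(p)\in\oc{w(i)}c$. Then $k<p\le n$, and row $i$ later enters $Z$ by the step $(i,\ov p)$.
\end{lemma}

\begin{proof}
Put $z=w(p)$. A later step $(i,m)$ with $m\ne\ov p$ leaves $z$ in position $p$, and by Lemma~\ref{edge} it does not jump over $z$. But row $i$ has to reach $z$ or jump over it. So $(i,\ov p)$ is a later step, and $z$ is still ahead of row $i$ when it occurs. Since $i<p<\ov p$ and $(i,\ov p)\in\Gamma^{ki}$, we have $k<p\le n$.

Say this step moves row $i$ from $a$ to $\ov z$, so that $z\in\oc ac$. It puts $\ov a$ in the closed position $p$. As the step cannot be repeated, the previous paragraph shows that $\ov a\notin\oc{\ov z}c$.

Suppose that $a$ and $\ov z$ lie both in $Z$ or both in the complementary arc. In that arc $z$ comes after $a$. The bar reverses the arc, so $\ov a$ comes after $\ov z$. This gives $\ov a\in\oc{\ov z}c$, a contradiction. As row $i$ cannot leave $Z$, we conclude that $a\notin Z$ and $\ov z\in Z$.
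\end{proof}

The following lemma is the source of all the blocked off pairs that the algorithms meet.

\begin{lemma}\label{entry}
Let $w$ be a regular vertex of block $i$. Suppose that row $i$ enters $Z$ by the next step $(i,m)$, and that $m$ is negative. Put $j=\min(i,\ov m)$. Then the columns
\[(w(1),\dots,w(j-1),w(\ov m))\quad\text{and}\quad(C(1),\dots,C(j-1),c)\]
are blocked off at $j$.
\end{lemma}

\begin{proof}
Let $w'=ws_{i,m}$. Since $w(i)\notin Z$, we have $Z\subset\oc{w(i)}c$. Each $p\ne\ov\imath$ with $i<p<m$ is closed at $w$, so by Lemma~\ref{closed} it holds a letter of $Z$ only if $p=\ov m$. In $w'$, the positions $m,\ov m$ hold $w(i)$ and its bar, which are not in $Z$. Hence $w'(p)\notin Z$ for all $p\ne\ov\imath$ with $i<p\le m$. As $Z$ is stable under the bar, it is filled by the rows $1,\dots,j-1,i$ of $w'$.

Apply Lemma~\ref{parity} to $w'$. The same rows of $C$ fill $Z$, and an even number of them are counted. The first column in the statement is $(w'(1),\dots,w'(j-1),\ov{w'(i)})$, and the bar on its last entry makes the count odd.

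It remains to see that this entry, $w'(\ov\imath)$, is not $c$. All later steps $(i,m')$ have $m'$ negative. The first of them, if there is one, puts $w'(\ov\imath)$ in the positive position $\ov{m'}\ne i$, where it stays for the rest of the block. So this letter never comes to row $i$.
\end{proof}

\begin{corollary}\label{skip}
In the situation of Lemma~\ref{closed}, the pair $ws_{i,p},C$ is blocked off at $i$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{entry} to the step $(i,\ov p)$. Until that step, the letters in positions $1,\dots,i-1$ and $p$ are those of $w$.
\end{proof}

\begin{lemma}\label{pass}
If row $i$ passes $c$ during block $i$, then $i=k$, the step is $(k,k+1)$, and $u,C$ are blocked off at $k$.
\end{lemma}

\begin{proof}
Let $(i,m)$ be the last such step. Say it moves row $i$ from $a$ to $a'$ and ends at $w$. Then $w$ is regular, and $c\in\co a{a'}$ gives $\oc{a'}a\subset\oc{a'}c$.

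Suppose $m\ne0$. Position $m$ is closed at $w$ and holds $a$. By Lemma~\ref{closed}, we have $k<m\le n$, and row $i$ enters $Z$ by $(i,\ov m)$. If $m\ne i+1$, then position $i+1$ is also closed, and it holds a letter of $\oo{a'}a$ by Lemma~\ref{edge}. Then row $i$ enters $Z$ by $(i,\ov{i+1})$ as well, which is absurd. So $(i,m)=(k,k+1)$. This is the first root of $\Gamma^l(k)$, so there is no earlier step, and Corollary~\ref{skip} shows that $u=ws_{k,k+1}$ and $C$ are blocked off at $k$.

Suppose $m=0$, so that $a$ is positive and $a'=\ov a$. Position $0$ is closed, so $0\notin\oc{\ov a}c$ by Lemma~\ref{closed}. Hence $a\le c\le n$, and $w(i)=\ov a$ is already in $Z$. But position $i+1$ is closed and holds a letter of $\oo{\ov a}a$, so by Lemma~\ref{closed} row $i$ has yet to enter $Z$. This is a contradiction.
\end{proof}

\begin{lemma}\label{pathok}
On input $u,C,\Gamma^l(k)$, Algorithm~\ref{pathalg} selects exactly the labels of the path.
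\end{lemma}

\begin{proof}
Assume that the algorithm and the path agree before the root $(i,m)$, and let $w$ be the current vertex. Suppose that the path uses $(i,m)$. If row $i$ passes $c$ in this step, then (a) holds by Lemma~\ref{pass}. Otherwise $w'(i)\in\oc{w(i)}c$, and $w'$ is regular by Lemma~\ref{pass}. Then (b) holds by Lemmas~\ref{parity} and~\ref{edge}.

Suppose that the path does not use $(i,m)$. Then $w$ is regular by Lemma~\ref{pass}, so (a) fails by Lemma~\ref{parity}. If the first and third conditions in (b) hold, then $w(m)\in\oc{w(i)}c$; for $m=0$ this is because $0$ lies between a positive letter and its bar. Since $m$ is closed at $w$, Lemma~\ref{closed} and Corollary~\ref{skip} show that $k<m\le n$ and that $w',C$ are blocked off at $i$. So (b) fails.
\end{proof}

\subsection{The reordered column}

\begin{lemma}\label{reject}
If a row $j<k$ passes $C(k)$ at some step, then $u[1,j]$ and $(C(1),\dots,C(j-1),C(k))$ are blocked off at $j$.
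\end{lemma}

\begin{proof}
Put $c=C(k)$. By \eqref{frozen} the step lies in block $k$, so it is $(k,\ov\jmath)$, and rows $1,\dots,j$ have not moved before it. Row $k$ moves along the mirror arc, so it reaches or jumps over $\ov c$. By Lemma~\ref{pass}, the step starts at a regular vertex. Hence row $k$ enters $Z(c)$ by this step, and Lemma~\ref{entry} applies.
\end{proof}

\begin{lemma}\label{accept}
The pair $u,C$ is not blocked off at any $j<k$.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemma~\ref{coset}(2) we may assume $k=j+1$. Put $d=C(j)$ and $c=C(k)$. Let $w$ be the vertex reached after the steps $(k,m)$ with $m<\ov\jmath$. It is regular by Lemma~\ref{pass}, and $w[1,j]=u[1,j]$. Both $w[1,j]$ and $C[1,j]$ fill $Z(d)$, so $w(k)$ and $c$ lie outside $Z(d)$.

Suppose first that $(k,\ov\jmath)$ is a step. It moves row $j$ out of $Z(d)$, past $d$. As row $j$ ends at $d$, it makes a full turn and passes $c$. By Lemma~\ref{reject}, we have $u(j)\in Z(c)$, and $C(1),\dots,C(j-1),c$ fill $Z(c)$. The arc $[u(j),d]\subset Z(d)$ avoids $c$, so $d\in Z(c)$. Thus $C(j)$ has the same absolute value as another entry of $C$, which is impossible.

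So $(k,\ov\jmath)$ is not a step, and $\ov\jmath$ is closed at $w$. By Lemma~\ref{closed}, the arc $[w(k),c]$ misses the letter $w(\ov\jmath)\in Z(d)$. Both its ends lie outside $Z(d)$, so it is disjoint from $Z(d)$, and so is its mirror image. Therefore, in block $k$, the rows $r\le j$ that lie in $Z(d)$ do not move, and the others do not pass $d$. The first vertex of block $j$ is regular by Lemma~\ref{pass}, so by Lemma~\ref{parity} no row $r\le j$ passes $d$ later either. Thus $(*)$ holds for $u$ with $i=j$, and Lemma~\ref{parity} contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propL}]
By Lemmas~\ref{coset}(1) and~\ref{pathok}, it remains to show that $C=\ord(u[1,k],b)$. Assume that Algorithm~\ref{ordalg} has produced $C(1),\dots,C(j-1)$, with $j<k$. An unused letter that it meets before $C(j)$ has the form $C(l)\in\co{u(j)}{C(j)}$ with $l>j$. By Lemma~\ref{coset}(2), there is an $l$-path from $u$ ending in the column $C[1,l]$. Along it, row $j$ goes from $u(j)$ to $C(j)$, and so passes $C(l)$. By Lemma~\ref{reject}, the algorithm rejects $C(l)$. By Lemma~\ref{accept}, it accepts $C(j)$.
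\end{proof}

\begin{example}
In type $B_3$, take $u=\ov1\,2\,3$ and $b=\{1,3\}$. The $2$-path is
\[\ov1\,2\,3\xrightarrow{(2,3)}\ov1\,3\,2\xrightarrow{(2,0)}\ov1\,\ov3\,2\xrightarrow{(2,\ov3)}\ov1\,\ov2\,3\xrightarrow{(2,\ov1)}2\,1\,3\xrightarrow{(1,3)}3\,1\,2.\]
In the fourth step, row $2$ enters $Z(1)=\{\ov1,1\}$ while row $1$ passes $1$. Accordingly, the columns $(\ov1)$ and $(1)$ are blocked off, and Algorithm~\ref{ordalg} rejects $1$ in the first row.
\end{example}

\begin{remark}\label{spin}
Although Theorem~\ref{main} does not need it, one can also allow spin factors $B^{n,1}$ in type $B$. Their elements are the sorted columns of height $n$, their list of roots is $\Gamma^l(n)$, and there is no splitting. Proposition~\ref{propL} holds for $k=n$ if $(k,k+1)$ is read as $(n,0)$, which is simple and so always labels an edge.

To see this, let $c=C(n)$, and let $w$ be the vertex reached once this first root has been used or declined. The remaining steps $(n,m)$ have $m$ negative, so $w$ is regular by the case $m\ne0$ of the proof of Lemma~\ref{pass}. All the arguments above therefore apply from $w$ onward, and only the first decision of Algorithm~\ref{pathalg} needs checking. By Lemmas~\ref{parity} and~\ref{closed}, the pair $w,C$ is not blocked off at $n$, and $0\notin\oc{w(n)}c$. So if the root is declined, (a) and (b) both fail. If it is used and (b) fails, then $u(n)$ is negative or $c\in\co{u(n)}{w(n)}$. Either way $c$ is positive and $w(n)\in Z(c)$. The count in Lemma~\ref{parity} is then even for $w$ and odd for $u$, and $u(n)=w(\ov n)\ne c$ by the last paragraph of the proof of Lemma~\ref{entry}. So (a) holds.
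\end{remark}

\section{Proof of Proposition~\ref{propR}}\label{right}

\subsection{A description of extended split forms}
Let $b,b'$ be sorted columns of height $k<n$. Call them \emph{linked} if they have the same set $S$ of absolute values, and there is a function $h:\{0,\dots,n\}\to\mathbb Z_{\ge0}$ such that
\begin{enumerate}
\item[(L1)] for $x\in[n]$, the difference $h(x)-h(x-1)$ is $1$ if $x\in b\setminus b'$, is $-1$ if $x\in b'\setminus b$, and is $0$ otherwise;
\item[(L2)] $h(x-1)=h(x)=0$ for $x\in[n]\setminus S$;
\item[(L3)] $h(0)$ is even, and in type $D$ so is $h(n)$.
\end{enumerate}
Since $S\ne[n]$, the function $h$ is unique.

\begin{lemma}\label{split}
Taking the extended split form is a bijection from $B^{k,1}$ to the set of linked pairs.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{KR}, and the usual bracket-matching form of splitting. Put $g(n)=z$, and for $x=n,\dots,1$ put
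\[g(x-1)=\begin{cases}g(x)+1&\text{if }x\in I,\\ g(x)-1&\text{if $x$ is absent and }g(x)>0,\\ g(x)&\text{otherwise.}\end{cases}\]
Thus $g(x)$ counts the $z_r>x$ that have found no partner $t_r>x$. The second case occurs exactly for $x\in T$, and $K$ is a KN column if and only if $g(0)=0$.

Let $(b,b')$ be the extended split form of $K\in B^{k,1}$. The positive letters of $b\setminus b'$ form $T$, and those of $b'\setminus b$ form $I\cup E$. Put
\[h(x)=g(x)+\#\{e\in E:e>x\}.\]
Then (L1) holds. If $x\in E$ or $x\in[n]\setminus S$, then $x$ is absent and not in $T$, so $g(x-1)=g(x)=0$. As $E$ lies below $[n]\setminus S$, we get (L2). The values $h(0)=|E|$ and $h(n)=z$ give (L3). Since $g\ge0$ vanishes on $E\cup\{0\}$, the second summand of $h(x)$ equals
\[\mu(x)=\min\{h(0),\dots,h(x)\}.\]
So the pair determines $E$, then $I$, as well as $z=h(n)$ and $K_0=b\cap b'$. This proves injectivity.

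Conversely, given a linked pair, define $\mu$ by the last formula. Let $E=\{x:\mu(x)<\mu(x-1)\}$, and let $I$ be the set of the other positive letters of $b'\setminus b$. By (L2), the set $E$ lies below $[n]\setminus S$, and $|E|=h(0)$. Let $K$ consist of $b\cap b'$, $I$, $\ov I$, and $h(n)$ zeros. Its absent letters are those of $E$, those of $[n]\setminus S$, and the positive letters of $b\setminus b'$. The function $h-\mu\ge0$ vanishes at $x-1$ and $x$ for $x$ of the first two kinds. From $x-1$ to $x$ it rises by $1$ for $x$ of the third kind, falls by $1$ for $x\in I$, and is otherwise constant. It equals $h(n)$ at $n$, so it is the function $g$ of $K$. It vanishes at $0$, so $K$ is a KN column, with $T=[n]\cap(b\setminus b')$ and height $k-|E|$. By (L3) we have $K\in B^{k,1}$, and its extended split form is $(b,b')$.
\end{proof}

\subsection{Paths between linked columns}
Proposition~\ref{propR} follows from Lemma~\ref{split} and the next lemma.

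\begin{lemma}
Let $b=\sort(u[1,k])$. The $k$-path from $u$ to the coset of a sorted column $b'$ has all its labels in $\Gamma^r(k)$ if and only if $b,b'$ are linked.
\end{lemma}

\begin{proof}
Suppose that the labels lie in $\Gamma^r(k)$. Then the letters in positions $k+1,\dots,n$ never change, so $b$ and $b'$ have the same set $S$ of absolute values. For $x\in[n]$, let $h(x)$ be the number of times that a row passes $x$, and let $h(0)$ be the number of times that a row passes $\ov1$. Comparing arrivals at $x$ with departures from $x$ gives (L1). By Lemma~\ref{edge}, no row passes a letter $x\in[n]\setminus S$, which gives (L2). A step $(i,\ov\jmath)$ moves two rows along mirror arcs, so it adds $0$ or $2$ to $h(0)$, and likewise to $h(n)$ in type $D$. A short step adds nothing to $h(0)$. This gives (L3).

Suppose now that $b,b'$ are linked. By Lemma~\ref{subspace}, applied to the order $<_k$ and the span of $\eps_1,\dots,\eps_k$, it is enough to reach the coset of $b'$ by labels from $\Gamma^r(k)$ taken in any order. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, let $\alpha_0=-\eps_1-\eps_2$, and put $\wt(b)=\sum_{a\in b}\eps_a$. By (L1),
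\[\delta:=\tfrac12\bigl(\wt(b)-\wt(b')\bigr)=\sum_{x=0}^nc_x\alpha_x,\]
where $c_x=h(x)$ with the following exceptions: $c_0=h(0)/2$ and $c_1=h(1)-c_0$; and, in type $D$, $c_n=h(n)/2$ and $c_{n-1}=h(n-1)-c_n$. By (L1) and (L3), the $c_x$ are nonnegative integers. By (L2), if $c_x>0$ then $\alpha_x$ involves only the $\eps_y$ with $y\in S$. We use only these two properties, and induct on $\sum c_x$.

If $\delta=0$, there is nothing to do. Otherwise $\langle\wt(b),\delta\rangle>0$, because $\wt(b)$ and $\wt(b')$ have the same norm. Choose $x$ with $c_x>0$ and $\langle\wt(b),\alpha_x\rangle>0$. Then either $\alpha_x=\eps_a+\eps_{a'}$ with $a,a'\in b$, or $\alpha_x=\eps_n$ with $n\in b$. So $u^{-1}\alpha_x$ is a root of $\Gamma^r(k)$. It labels an edge out of $u$ by Lemma~\ref{edge}. Indeed, in the first case we can name $a,a'$ so that $\oo a{\ov{a'}}\subset\{\ov a\}$, and in the second $\oo n{\ov n}=\{0\}$. This edge preserves $S$ and lowers $\wt(b)$ by $2\alpha_x$. It thus lowers $c_x$ by one, and the induction is complete.
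\end{proof}

\end{document}
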